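\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\hat}{\widehat}

\title[A short proof of stability for 2D dipolar BECs]{A short proof of the stability criterion for 2D dipolar Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Eychenne and Rougerie on ground states of a planar dipolar condensate. The optimizer of the underlying non-local Gagliardo-Nirenberg inequality is constructed without concentration-compactness: a Taylor expansion shows that optimizers on discs have a variance bounded independently of the radius. Stability and instability are then both read off from one application of the Cauchy-Schwarz inequality.
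\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The atoms of a dipolar Bose-Einstein condensate (BEC) attract or repel one another depending on their relative position, see~\cite{Lahaye} for a review. The attraction may cause the gas to collapse, and one wants to know for which parameters the Gross-Pitaevskii energy has a ground state. In 3D this requires an interaction that is repulsive overall~\cite{BaoCaiWan}. In a gas squeezed onto a plane~\cite{CaiRosLeiBao,Fischer}, the kinetic energy can balance some amount of attraction.

Sufficient conditions for stability and for instability of the planar model were given by Bao, Ben Abdallah and Cai~\cite{BaoAbdCai}. The exact threshold was found by Eychenne and Rougerie~\cite{EycRou}. They observed that at short distances the interaction is governed by
\begin{equation}\label{eq:F}
F_{a,b}[\rho] := a\int_{\R^2}\rho^2 + b\int_{\R^2}\left(U^{\rm 2D}\star\rho\right)\rho,
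\qquad U^{\rm 2D}(x) = \frac{x_2^2-x_1^2}{2\pi|x|^4},
\end{equation}
for effective couplings $a,b$, the convolution being a principal value. Let $C(a,b)$ be the best constant in
\begin{equation}\label{eq:GN gen}
F_{a,b}[|u|^2] \leq C(a,b)\int_{\R^2}|\nabla u|^2\int_{\R^2}|u|^2 .
\end{equation}
Their main theorem says that~\eqref{eq:GN gen} has an optimizer whenever $C(a,b)>0$, that the gas is stable if $C(a,b)<1$, and that it collapses if $C(a,b)>1$.

The delicate point is the existence of the optimizer. The problem is invariant under translations, and symmetric rearrangement does not apply, since $U^{\rm 2D}$ is anisotropic and changes sign. The proof in~\cite{EycRou} uses the concentration-compactness principle~\cite{Lions}. Arguments of this type had been used before for the Davey-Stewartson system~\cite{Cipolatti,PapSulSulWan}, which features the same non-local term, and for 3D dipolar gases~\cite{AntSpa}. The most economical version we know of combines Lieb's translation lemma~\cite{Lieb} with the Br\'ezis-Lieb lemma~\cite{BreLie}, see~\cite{BelFraVis,Sabin} (and~\cite{DieNam} for a recent simplification in the case of Sobolev's inequality). In each of these approaches one shows that an optimizing sequence does not vanish, splits the functional between a localized piece and a remainder, and rules out the remainder.

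The purpose of this note is to dispense with these three steps. We maximize on a disc, where existence is immediate, and compare the maximizer $u$ with
$$ (1+4tx_j)^{1/4}\,u, \qquad t \mbox{ small}.$$
The terms of order $t^2$ give an explicit bound on the variance of $u$, uniform in the size of the disc. From then on the problem is as compact as if a harmonic trap were present. We also replace the blow-up analysis of the physical energy in~\cite{EycRou} by a single estimate, valid for all wave-functions.

\section{Main Result}

Let $\beta,\lambda\in\R$ be the contact and dipolar couplings, and $n_3\in[-1,1]$ the component of the polarization normal to the plane. With $\rho=|u|^2$, the energy is
\begin{equation}\label{eq:energy}
\cE_{\rm 2D}[u] = \int_{\R^2}\frac12|\nabla u|^2 + V\rho + \frac{\beta-\lambda+3n_3^2\lambda}{2}\rho^2 - \frac{3\lambda}{4}\rho\,\Phi,
\end{equation}
where the dipolar potential $\Phi$ is defined by\footnote{This is the model~\cite[(2.2)--(2.3)]{EycRou} with the normalization $\varepsilon=(2\pi)^{-1/2}$ adopted there, written in Fourier variables by means of~\cite[Lemma~2.2]{BaoAbdCai}. The proofs of~\cite{EycRou} start from the same expression.}
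\begin{equation}\label{eq:Phi}
\hat{\Phi}(\xi) = -\frac{p(\xi)\hat{\rho}(\xi)}{\pi}\int_\R\frac{e^{-s^2/(4\pi)}}{|\xi|^2+s^2}\,ds,
\qquad p(\xi) = (1-2n_3^2)\xi_1^2-n_3^2\xi_2^2 .
\end{equation}
Here $\hat{f}(\xi)=(2\pi)^{-1}\int f(x)e^{-i\xi\cdot x}dx$ is the unitary Fourier transform. The trap $V$ is measurable, locally bounded and tends to $+\infty$ at infinity. Adding a constant, we assume $V\geq0$. The ground state energy is
\begin{equation}\label{eq:min}
E_{\rm 2D} := \inf\left\{\cE_{\rm 2D}[u]\ \big|\ u\in H^1(\R^2,\C),\ \|u\|_2=1\right\}.
\end{equation}
We prove the following, which is~\cite[Theorem~2.1]{EycRou}.

\begin{theorem}[\textbf{The Eychenne-Rougerie criterion}]\label{thm:main}\mbox{}\\
\underline{\emph{(1, sharp inequality)}} Suppose that $a,b\in\R$ satisfy
\begin{equation}\label{eq:cond}
a+\frac b2>0 \quad\mbox{or}\quad a-\frac b2>0 .
\end{equation}
Then the smallest constant $C(a,b)$ such that~\eqref{eq:GN gen} holds on $H^1(\R^2,\C)$ is positive and finite, and equality is achieved by some $u_{a,b}\neq0$.

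\medskip

\noindent\underline{\emph{(2, stability)}} Let
\begin{equation}\label{eq:parameters}
a=\lambda-\beta+\frac{3\lambda}{2}(n_3^2-1),\qquad b=3\lambda(n_3^2-1).
\end{equation}
If~\eqref{eq:cond} fails, or if it holds and $C(a,b)<1$, then the infimum~\eqref{eq:min} is finite and attained.

\medskip

\noindent\underline{\emph{(3, instability)}} If the parameters~\eqref{eq:parameters} satisfy~\eqref{eq:cond} and $C(a,b)>1$, then $E_{\rm 2D}=-\infty$.
\end{theorem}

Some remarks on the proof:

\medskip

\noindent\textbf{1.} Besides basic properties of $H^1$, including Rellich's theorem, we use two textbook facts. The first is the usual Gagliardo-Nirenberg inequality, with any constant:
\begin{equation}\label{eq:GN}
\|u\|_4^4\leq C_{\rm GN}\|\nabla u\|_2^2\,\|u\|_2^2 .
\end{equation}
The second gives its meaning to~\eqref{eq:F}. Let $U_\delta=U^{\rm 2D}\mathbf{1}_{|x|>\delta}$. For $\rho\in L^2$, the functions $U_\delta\star\rho$ converge in $L^2$ as $\delta\to0$, and the limit $U^{\rm 2D}\star\rho$ has Fourier transform $\frac{\xi_1^2-\xi_2^2}{2|\xi|^2}\hat\rho(\xi)$, see~\cite[Chapter~II, \S4 and Chapter~III, \S3]{Stein}.

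\medskip

\noindent\textbf{2.} The main step is Lemma~\ref{lem:variance}. The exponent $1/4$ in the trial function makes its fourth power affine in $t$. The interaction is then affine too, up to an error controlled by $|x|^2|U^{\rm 2D}(x)|\leq(2\pi)^{-1}$. The squared $H^1$ norm, on the other hand, decreases by a multiple of $t^2$ times the variance. A function with a large variance can therefore be improved.

\medskip

\noindent\textbf{3.} We have not found this existence argument in the literature, but its ingredients have classical ancestors. Exhaustion by balls is used for semilinear equations in~\cite{BerLio}. Multiplying a ground state by centered coordinates is the device of Payne, P\'olya and Weinberger~\cite{PayPolWei} for linear eigenvalue problems. Formulas~\eqref{eq:IMS} and~\eqref{eq:IMS F} below are localization formulas of IMS type, see~\cite{LieYau} for non-local kernels. The idea of comparing the physical interaction with $F_{a,b}$ is that of~\cite{EycRou}. The concluding direct method and scaling argument are standard, and are as in~\cite{BaoAbdCai,EycRou}.

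\medskip

\noindent\textbf{4.} We construct one convergent optimizing sequence for~\eqref{eq:GN gen}, which is all the theorem requires. The compactness of all optimizing sequences is used in~\cite{EycRou} for a separate result on the case $C(a,b)=1$, which we do not revisit.

\bigskip

Item (1) is proved in Section~\ref{sec:high}, Items (2) and (3) in Section~\ref{sec:criterion}.

\section{The high frequency inequality}\label{sec:high}

By Plancherel's formula, for real-valued $\rho\in L^2$,
\begin{equation}\label{eq:symbol}
F_{a,b}[\rho]=\int_{\R^2}m(\xi)|\hat\rho(\xi)|^2d\xi,
\qquad m(\xi)=a-\frac b2+b\,\frac{\xi_1^2}{|\xi|^2}.
\end{equation}
The symbol $m$ takes its values between $a-b/2$ and $a+b/2$. Hence $F_{a,b}$ is continuous on $L^2$, and it is nonpositive if~\eqref{eq:cond} fails. By~\eqref{eq:GN}, the map $u\mapsto F_{a,b}[|u|^2]$ is continuous on $H^1$ and $C(a,b)<\infty$.

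The only compactness result we need is the familiar one for trapped particles.

\begin{lemma}[\textbf{Compactness in a trap}]\label{lem:compact}\mbox{}\\
Let $W\geq0$ tend to $+\infty$ at infinity, and let $\|u_n\|_{H^1}^2+\int W|u_n|^2$ be bounded. Along a subsequence, $u_n\to u$ weakly in $H^1$, strongly in $L^2$ and almost everywhere, and $|u_n|^2\to|u|^2$ in $L^2$.
\end{lemma}

\begin{proof}
Extract a weak limit $u$ in $H^1$. Rellich's theorem gives convergence in $L^2_{\rm loc}$. The bound $\int_{|x|>R}|u_n|^2\leq C/\inf_{|x|>R}W$ upgrades it to convergence in $L^2$, hence almost everywhere after a further extraction. Applying~\eqref{eq:GN} to $u_n-u$ gives convergence in $L^4$, which implies the last claim.
\end{proof}

We work with the quotient
$$ Q[u]:=\frac{F_{a,b}[|u|^2]}{\|u\|_{H^1}^4},\qquad \|u\|_{H^1}^2=\|\nabla u\|_2^2+\|u\|_2^2,$$
and extend by zero the functions defined on a disc.

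\begin{lemma}[\textbf{Variance of maximizers on a disc}]\label{lem:variance}\mbox{}\\
Let $B$ be a disc and let $u$ maximize $Q$ on $H^1_0(B)\setminus\{0\}$, with $\|u\|_{H^1}=1$ and $Q[u]>0$. Put the origin at the barycenter of the probability density $e=|\nabla u|^2+|u|^2$. Then
\begin{equation}\label{eq:variance}
\int_{\R^2}|x|^2e(x)\,dx\leq3+\frac{|b|}{2\pi\,Q[u]} .
\end{equation}
\end{lemma}

\begin{proof}
Write $\rho=|u|^2$, so that $\int\rho\leq1$. Fix $j\in\{1,2\}$ and set $f=(1+4tx_j)^{1/4}$. For small $|t|$ this function is smooth on $\overline B$, so $fu\in H^1_0(B)$. Uniformly on $B$,
$$ f^2=1+2tx_j-2t^2x_j^2+O(t^3),\qquad -f\Delta f=3t^2+O(t^3),$$
and the Lipschitz constant of $f^2$ on $B$ is $\ell=2|t|+O(t^2)$. The remainders depend on $B$, which is harmless because $t\to0$ with $B$ fixed.

\medskip

\noindent\textbf{The norm.} We integrate by parts and use $\int e=1$, $\int x_je=0$:
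\begin{equation}\label{eq:IMS}
\|fu\|_{H^1}^2=\int f^2e-\int\rho f\Delta f\leq1+t^2\left(3-2\int x_j^2e\right)+O(t^3).
\end{equation}

\noindent\textbf{The interaction.} The truncated kernel $U_\delta$ is bounded and even, so expanding the square gives
\begin{multline}\label{eq:IMS F}
\int f^2\rho\left(U_\delta\star(f^2\rho)\right)=\int f^4\rho\left(U_\delta\star\rho\right)\\
-\frac12\iint\left(f(x)^2-f(y)^2\right)^2U_\delta(x-y)\rho(x)\rho(y)\,dx\,dy .
\end{multline}
Since $|x-y|^2|U_\delta(x-y)|\leq(2\pi)^{-1}$, the last term is at most $\ell^2/(4\pi)=t^2/\pi+O(t^3)$ in absolute value, uniformly in $\delta$. Let $\delta\to0$, multiply by $b$ and add $a\int f^4\rho^2$. As $f^4=1+4tx_j$ and $F_{a,b}[\rho]=Q[u]$, we obtain
\begin{equation}\label{eq:affine}
F_{a,b}[|fu|^2]\geq Q[u]+ct-\frac{|b|}{\pi}t^2+O(t^3),
\end{equation}
where $c=4\int x_j\rho\,(a\rho+b\,U^{\rm 2D}\star\rho)$ does not depend on $t$.

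\medskip

\noindent\textbf{Comparison.} By maximality, $F_{a,b}[|fu|^2]\leq Q[u]\,\|fu\|_{H^1}^4$. With~\eqref{eq:IMS} and~\eqref{eq:affine} this yields
$$ ct-\frac{|b|}{\pi}t^2\leq Q[u]\left(6-4\int x_j^2e\right)t^2+O(t^3).$$
Add the inequalities for $t$ and $-t$, divide by $t^2$ and let $t\to0$. The result is
$$\int x_j^2e\leq\frac32+\frac{|b|}{4\pi\,Q[u]},$$
and we sum over $j$.
\end{proof}

We are ready for the

\begin{proof}[Proof of Theorem~\ref{thm:main}, Item (1)]
To see that $C(a,b)>0$, take $0\neq u\in C_c^\infty$, $\rho=|u|^2$ and $u_\tau(x)=u(x_1/\tau,\tau x_2)$. By~\eqref{eq:symbol},
$$F_{a,b}[|u_\tau|^2]=\int_{\R^2}m(\xi_1/\tau,\tau\xi_2)\,|\hat\rho(\xi)|^2d\xi .$$
By dominated convergence this tends to $(a+b/2)\|\rho\|_2^2$ as $\tau\to0$ and to $(a-b/2)\|\rho\|_2^2$ as $\tau\to\infty$. One of the two limits is positive by~\eqref{eq:cond}.

Next, $4\|\nabla u\|_2^2\|u\|_2^2\leq\|u\|_{H^1}^4$, with equality when $\|\nabla u\|_2=\|u\|_2$. The latter can always be arranged by a dilation, which multiplies both sides of~\eqref{eq:GN gen} by the same factor. Hence
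$$S:=\sup_{H^1\setminus\{0\}}Q=\frac{C(a,b)}{4}>0 .$$

Let $S_n$ be the supremum of $Q$ on $H^1_0(B(0,n))\setminus\{0\}$. By density of $C_c^\infty$ in $H^1$ we have $S_n\to S$, and we only consider $n$ so large that $S_n\geq S/2$. Apply Lemma~\ref{lem:compact}, with $W=|x|^2$, to an $H^1$-normalized maximizing sequence for $S_n$. The limit $u_n\in H^1_0(B(0,n))$ satisfies $\|u_n\|_{H^1}\leq1$ and $F_{a,b}[|u_n|^2]=S_n>0$. It is thus a maximizer, of norm $1$.

By Lemma~\ref{lem:variance}, after translating each $u_n$,
$$\int_{\R^2}|x|^2|u_n|^2\leq3+\frac{|b|}{\pi S}.$$
Lemma~\ref{lem:compact} now applies to the sequence $(u_n)$ itself. It gives a limit $u_{a,b}$ with $\|u_{a,b}\|_{H^1}\leq1$ and
$$F_{a,b}[|u_{a,b}|^2]=\lim_{n\to\infty}S_n=\frac{C(a,b)}4\geq C(a,b)\,\|\nabla u_{a,b}\|_2^2\,\|u_{a,b}\|_2^2 .$$
So $u_{a,b}\neq0$, and it achieves equality in~\eqref{eq:GN gen}.
\end{proof}

\section{Proof of the stability criterion}\label{sec:criterion}

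The symbols of the physical interaction and of its high frequency limit differ by a square-integrable function. This is enough to make their difference subcritical.

\begin{lemma}[\textbf{Comparison of the energies}]\label{lem:compare}\mbox{}\\
Let $a,b$ be given by~\eqref{eq:parameters}. There are a continuous functional $G$ on $L^2$ and a constant $\kappa$ such that, for all $u\in H^1$ with $\|u\|_2=1$ and $\rho=|u|^2$,
\begin{equation}\label{eq:compare}
2\cE_{\rm 2D}[u]=\|\nabla u\|_2^2+2\int_{\R^2}V\rho-F_{a,b}[\rho]-G[\rho],
\qquad |G[\rho]|\leq\kappa\|\nabla u\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
In~\eqref{eq:Phi} we use
$$\frac1{|\xi|^2+s^2}=\frac1{|\xi|^2}\left(1-\frac{s^2}{|\xi|^2+s^2}\right),\qquad\int_\R e^{-s^2/(4\pi)}ds=2\pi .$$
The choice~\eqref{eq:parameters} means that $\beta-\lambda+3n_3^2\lambda+3\lambda\,p(\xi)/|\xi|^2=-m(\xi)$. Plancherel's formula then gives the identity in~\eqref{eq:compare}, with
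$$G[\rho]=\int_{\R^2}r(\xi)|\hat\rho(\xi)|^2d\xi,\qquad
r(\xi)=\frac{3\lambda}{2\pi}\,\frac{p(\xi)}{|\xi|^2}\int_\R\frac{s^2e^{-s^2/(4\pi)}}{|\xi|^2+s^2}\,ds .$$
Since $|p(\xi)|\leq|\xi|^2$, we have $|r(\xi)|\leq3|\lambda|\min(1,2\pi|\xi|^{-2})$, so $r\in L^\infty\cap L^2$. Thus $G$ is continuous on $L^2$, and by the Cauchy-Schwarz inequality and~\eqref{eq:GN},
\[
|G[\rho]|\leq\|r\|_2\,\|\hat\rho\|_\infty\,\|\hat\rho\|_2\leq\frac{\|r\|_2}{2\pi}\|u\|_4^2\leq\frac{\|r\|_2\sqrt{C_{\rm GN}}}{2\pi}\,\|\nabla u\|_2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Item (2)]
Set $\theta=C(a,b)$ if~\eqref{eq:cond} holds and $\theta=0$ otherwise, so that $\theta<1$. For $\|u\|_2=1$, Lemma~\ref{lem:compare} gives
$$2\cE_{\rm 2D}[u]\geq(1-\theta)\|\nabla u\|_2^2-\kappa\|\nabla u\|_2+2\int_{\R^2}V|u|^2 .$$
Hence $E_{\rm 2D}$ is finite, and Lemma~\ref{lem:compact} applies with $W=V$ to any minimizing sequence. The limit $u$ has unit mass. In~\eqref{eq:compare}, the terms $F_{a,b}$ and $G$ converge along the subsequence. The kinetic term is weakly lower semicontinuous, and Fatou's lemma applies to the potential term. Therefore $\cE_{\rm 2D}[u]\leq E_{\rm 2D}$, and $u$ is a minimizer.
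\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Item (3)]
Since $C(a,b)>1$, there is by density some $u\in C_c^\infty$ with $\|u\|_2=1$ and $F_{a,b}[|u|^2]>\|\nabla u\|_2^2$. For $0<L\leq1$ the functions $u_L=L^{-1}u(\cdot/L)$ have unit mass and are supported in a fixed disc, on which $V$ is bounded. By Lemma~\ref{lem:compare},
$$2\cE_{\rm 2D}[u_L]\leq-\frac{F_{a,b}[|u|^2]-\|\nabla u\|_2^2}{L^2}+\frac{\kappa\|\nabla u\|_2}{L}+O(1),$$
which tends to $-\infty$ as $L\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AntSpa} P.~Antonelli and C.~Sparber, \emph{Existence of solitary waves in dipolar quantum gases}, Physica D 240 (2011), 426--431.

\bibitem{BaoAbdCai} W.~Bao, N.~Ben Abdallah and Y.~Cai, \emph{Gross-Pitaevskii-Poisson equations for dipolar Bose-Einstein condensate with anisotropic confinement}, SIAM J. Math. Anal. 44 (2012), 1713--1741.

\bibitem{BaoCaiWan} W.~Bao, Y.~Cai and H.~Wang, \emph{Efficient numerical methods for computing ground states and dynamics of dipolar Bose-Einstein condensates}, J. Comput. Phys. 229 (2010), 7874--7892.

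\bibitem{BelFraVis} J.~Bellazzini, R.~L. Frank and N.~Visciglia, \emph{Maximizers for Gagliardo-Nirenberg inequalities and related non-local problems}, Math. Ann. 360 (2014), 653--673.

\bibitem{BerLio} H.~Berestycki and P.-L. Lions, \emph{Une m\'ethode locale pour l'existence de solutions positives de probl\`emes semi-lin\'eaires elliptiques dans $\R^N$}, J. Analyse Math. 38 (1980), 144--187.

\bibitem{BreLie} H.~Br\'ezis and E.~H. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983), 486--490.

\bibitem{CaiRosLeiBao} Y.~Cai, M.~Rosenkranz, Z.~Lei and W.~Bao, \emph{Mean-field regime of trapped dipolar Bose-Einstein condensates in one and two dimensions}, Phys. Rev. A 82 (2010), 043623.

\bibitem{Cipolatti} R.~Cipolatti, \emph{On the existence of standing waves for a Davey-Stewartson system}, Comm. Partial Differential Equations 17 (1992), 967--988.

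\bibitem{DieNam} C.~Dietze and P.~T. Nam, \emph{Minimizing sequences of Sobolev inequalities revisited}, arXiv:2412.08616 (2024).

\bibitem{EycRou} A.~Eychenne and N.~Rougerie, \emph{On the stability of 2D dipolar Bose-Einstein condensates}, arXiv:1809.07085 (2018).

\bibitem{Fischer} U.~R. Fischer, \emph{Stability of quasi-two-dimensional Bose-Einstein condensates with dominant dipole-dipole interactions}, Phys. Rev. A 73 (2006), 031602.

\bibitem{Lahaye} T.~Lahaye, C.~Menotti, L.~Santos, M.~Lewenstein and T.~Pfau, \emph{The physics of dipolar bosonic quantum gases}, Rep. Prog. Phys. 72 (2009), 126401.

\bibitem{Lieb} E.~H. Lieb, \emph{On the lowest eigenvalue of the Laplacian for the intersection of two domains}, Invent. Math. 74 (1983), 441--448.

\bibitem{LieYau} E.~H. Lieb and H.-T. Yau, \emph{The stability and instability of relativistic matter}, Comm. Math. Phys. 118 (1988), 177--213.

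\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, parts 1 and 2}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 109--145 and 223--283.

\bibitem{PapSulSulWan} G.~C. Papanicolaou, C.~Sulem, P.-L. Sulem and X.~P. Wang, \emph{The focusing singularity of the Davey-Stewartson equations for gravity-capillary surface waves}, Physica D 72 (1994), 61--86.

\bibitem{PayPolWei} L.~E. Payne, G.~P\'olya and H.~F. Weinberger, \emph{On the ratio of consecutive eigenvalues}, J. Math. and Phys. 35 (1956), 289--298.

\bibitem{Sabin} J.~Sabin, \emph{Compactness methods in Lieb's work}, arXiv:2203.09779 (2022).

\bibitem{Stein} E.~M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
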